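\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{{\bf R}}
\newcommand{\K}{{\bf K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of property (RD) in type $A_2$]{A short proof of property (RD) for cocompact lattices in products of Lie groups of rank one and of type $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of V.~Lafforgue and I.~Chatterji on property (RD) for cocompact lattices in products of Lie groups of rank one and of type $A_2$. The rank two geometry is reduced to one estimate on a doubly stochastic $3\times3$ matrix, which is the same over the reals, the complex numbers, the quaternions and the octonions.
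\end{abstract}
\maketitle

Let $\Gamma$ be a discrete group with a {\it length function} $\ell$, that is, a non-negative subadditive function which is invariant under inversion and vanishes at the identity. For $f\in{\bf C}\Gamma$, let $\|f\|_*$ be the norm of convolution by $f$ on $\ell^2(\Gamma)$. {\it Property (RD)} asks for constants $C$ and $D$ such that
$$\|f\|_*\leq Cr^D\|f\|_2$$
whenever $r\geq1$ and $f$ is supported in $\{\ell\leq r\}$. The inequality goes back to Haagerup \cite{Haagerup} for free groups, and to Jolissaint \cite{Jolissaint} and de la Harpe \cite{Harpe} for hyperbolic groups. In rank two it was obtained by Ramagge, Robertson and Steger \cite{RRS} for $\tilde A_2$ buildings, then by Lafforgue \cite{Lafforgue} for cocompact lattices in $SL_3(\R)$ and $SL_3({\bf C})$, with the Baum--Connes conjecture as an application \cite{Lafforgue2}. Boyer and Nguyen \cite{BN} have recently reproved the building case through boundary representations. Valette's conjecture predicts (RD) for cocompact lattices in all semisimple groups (see \cite{Survey}). In that generality Ma, Tiwari and Yu \cite{MTY} prove the weaker bound with $e^{o(r)}$ in place of $Cr^D$.

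This note gives a simpler proof of the main result of \cite{Chatterji}.

\begin{thm}[Chatterji]\label{main}
Let each of $G_1,\dots,G_n$ be a rank one Lie group or one of $SL_3(\R)$, $SL_3({\bf C})$, $SL_3({\bf H})$, $E_{6(-26)}$. Then all cocompact lattices in $G_1\times\dots\times G_n$ have property (RD).
\end{thm}

Rank one groups have finite centre here, as is implicit in \cite{Chatterji}. We also recover the more general statement of that paper, in which Gromov hyperbolic spaces and buildings of $SL_3$ are allowed as factors.

The known proof rests on three geometric results of \cite{Lafforgue}: a polynomial count of the points lying between two given points, the retraction of any triangle on an equilateral one, and a lemma on two singular segments with nearby origins. The last two are proved there over $\R$ and ${\bf C}$. They are carried over to ${\bf H}$ and ${\bf O}$ in \cite{Chatterji}, by constructing a totally geodesic copy of $SL_3({\bf C})/SU_3$ through any three points.

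We use none of these results and no embedding. We split the distance into two non-symmetric halves, form a Gromov product with them, and show that two sides of a triangle can be followed together for as long as this product prescribes, exactly as in a hyperbolic space. For the four symmetric spaces of type $A_2$ this is a single computation, with no case distinction (Section~\ref{matrices}). Everything needed about triangles, including the polynomial count, then follows from the triangle inequality (Section~\ref{triangles}). These two sections are, to our knowledge, the new part. The Cauchy--Schwarz argument of Section~\ref{analysis} is that of \cite{RRS} and \cite{Lafforgue}, which we write out in full. From the literature we take only textbook facts on hyperbolic spaces, lattices over a local field and Hermitian $3\times3$ matrices.

\section{The case of hyperbolic spaces and of buildings.}

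As in \cite{Lafforgue}, a sequence $x_0x_1\dots x_k$ in a metric space $(X,d)$ is a {\it $\delta$-path} if $\sum_j d(x_{j-1},x_j)\leq d(x_0,x_k)+\delta$.

\begin{defi}
A {\it directed distance} on $(X,d)$ is a function $\rho:X\times X\to\R_+$ such that, for all $x,y,z$,
$$\rho(x,y)+\rho(y,x)=d(x,y),\qquad [x,y,z]:=\rho(x,y)+\rho(y,z)-\rho(x,z)\geq0.$$
Its {\it Gromov product} is
$$(y|z)_x=\min\{[y,x,z],\,[z,x,y]\}.$$
We say that $X$ has {\it property $(C)$} (for ``corner'') if it has a directed distance satisfying the following two conditions, for some constant $c$.
\begin{itemize}
\item[$(C_a)$] The function $\sigma(x,y):=2\rho(x,y)-\rho(y,x)$ is non-negative.
\item[$(C_b)$] For all $x,y$ there is a set $\Lambda(x,y)$ of at most $c(1+d(x,y))^2$ points which, for every $z$, contains a point $p$ such that $xpy$ and $xpz$ are $c$-paths and $d(x,p)\geq(y|z)_x-c$.
\end{itemize}
\end{defi}

\begin{ex}\label{hyp}
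A geodesic Gromov hyperbolic space has property $(C)$. Take $\rho=d/2$, so that $(y|z)_x$ is the usual Gromov product, and let $\Lambda(x,y)$ consist of the points at integer distance from $x$ on a geodesic from $x$ to $y$. Triangles being thin \cite[III.H.1.17]{BH}, the point of $\Lambda(x,y)$ at distance $\lfloor(y|z)_x\rfloor$ from $x$ is uniformly close to a geodesic from $x$ to $z$.
\end{ex}

Along a $\delta$-path, $\rho$ is additive up to $\delta$ in either direction, because the two defects are non-negative and their sum is at most $\delta$.

\begin{lemma}\label{formal}
Any directed distance has the following properties.

1) If $xpy$ and $xpz$ are $\delta$-paths, then $|(y|z)_x-(y|z)_p-d(x,p)|\leq2\delta$.

2) If $xty$ is a $\delta$-path, then $(t|z)_x\leq(y|z)_x+\delta$.

3) The sum $(y|z)_x+(z|x)_y+(x|y)_z$ is the smaller of the two numbers
$$\sigma(x,y)+\sigma(y,z)+\sigma(z,x),\qquad\sigma(y,x)+\sigma(z,y)+\sigma(x,z).$$
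\end{lemma}

\begin{proof}
Parts 1) and 2) follow from the identities
\begin{align*}
[y,x,z]&=[y,p,z]+d(x,p)-[y,p,x]-[x,p,z],\\
{}[t,x,z]&=[y,x,z]+[y,t,x]-[y,t,z],
\end{align*}
and from the same identities with every bracket read backwards. For 3), note that $[x,y,z]-[z,y,x]$ is the difference between the $\rho$-perimeters of the triangle in its two orientations, so it is invariant under cyclic permutations. Hence one orientation realizes the minimum in all three Gromov products. Finally,
$$[x,y,z]+[y,z,x]+[z,x,y]=\sigma(x,y)+\sigma(y,z)+\sigma(z,x),$$
and likewise for the other orientation.
\end{proof}

The next proposition is not needed for Theorem~\ref{main}. It is close in spirit to the weak modularity of these buildings, see \cite{CCHO} and \cite{Munro}.

\begin{prop}\label{building}
Let $F$ be a non-archimedean local field. The vertex set of the building of $SL_3(F)$, with the graph distance, has property $(C)$.
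\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer. Vertices are homothety classes of lattices in $F^3$, and $d(x,y)$ is the least $k$ such that $M\subset L\subset\pi^{-k}M$ for some $L\in x$, $M\in y$. Let $3\rho(x,y)$ be the least length of $L/M$ over $L\in x$, $M\in y$ with $M\subset L$. The triangle inequality is clear. In a suitable basis $x$ and $y$ are represented by $\langle v_1,v_2,v_3\rangle$ and $\langle v_1,\pi^sv_2,\pi^{s+t}v_3\rangle$ with $s,t\geq0$. Then $d(x,y)=s+t$, $3\rho(x,y)=2s+t$ and $3\rho(y,x)=s+2t$, so $\rho$ is a directed distance satisfying $(C_a)$. Let $\Sigma$ be the apartment of this basis, and $\Lambda(x,y)$ the ball of radius $d(x,y)$ about $x$ in $\Sigma$.

Fix $L\in x$. For a vertex $u$, let $L_u$ be its largest representative contained in $L$, and $L^u=\pi^{-d(x,u)}L_u$ the smallest one containing $L$. Comparing lengths, $[y,x,z]$ is the largest integer $k$ such that $L_z\subset\pi^kL^y$. Suppose that $(y|z)_x\geq1$. Then $y,z\neq x$, and $W=\pi L+L_y+L_z$ is contained in both $\pi L^y$ and $\pi L^z$. In the chain
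$$\pi L\subsetneq\pi L+L_y\subset W\subset L\cap\pi L^y\subsetneq L$$
one inclusion is an equality, since $L/\pi L$ has length three. So the class $w$ of $W$ is a neighbour of $x$ in $\Sigma$. As $L_y\subset W\subset\pi L^y$, it is one step closer to $y$, and similarly to $z$. By Lemma~\ref{formal}, $(y|z)_w=(y|z)_x-1$. After $(y|z)_x$ such steps inside $\Sigma$ we reach the point required in $(C_b)$.
\end{proof}

\section{The case of $SL_3(\K)$ and $E_{6(-26)}$.}\label{matrices}

Let $\K$ be $\R$, ${\bf C}$, ${\bf H}$ or ${\bf O}$, and let $\mathcal J$ be the Jordan algebra of Hermitian $3\times3$ matrices over $\K$, with product $x\circ y=\frac12(xy+yx)$ and unit $I$. Let $G$ be $SL_3(\K)$, or $E_{6(-26)}$ if $\K={\bf O}$. A {\it frame} is the image $(E_1,E_2,E_3)$ of the three diagonal matrix units under an automorphism of $\mathcal J$. We use the following classical facts, see \cite[Chapters III--V]{FK} and \cite{Freudenthal}.
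\begin{itemize}
\item Automorphisms preserve the trace. Every element of $\mathcal J$ is of the form $\sum\lambda_iE_i$, for some frame and unique real eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$.
\item The elements with non-negative eigenvalues form a convex cone, which defines an order $\leq$ on $\mathcal J$.
\item The group $G$ acts linearly on $\mathcal J$ and preserves this cone. It contains $SL_3(\R)$, acting by $x\mapsto gxg^t$. It acts properly and transitively on the set $X_\K$ of elements whose eigenvalues are positive with product $1$.
\end{itemize}

On $X_\K$ we take the Funk distance
$$\rho(x,y)=\log\min\{t>0:\ y\leq tx\}.$$
It satisfies the triangle inequality, and it is invariant under $G$ and under automorphisms. For two elements with a common frame,
\begin{equation}\label{flat}
\rho\Big(\sum\lambda_iE_i,\sum\mu_iE_i\Big)=\log\max_i\frac{\mu_i}{\lambda_i}.
\end{equation}
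In particular $\rho(I,y)=\log\lambda_1$ and $\rho(y,I)=-\log\lambda_3$ if $y$ has eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$. So $d(x,y)=\rho(x,y)+\rho(y,x)$ is a distance with compact balls, and $(C_a)$ holds because $\lambda_1^2\lambda_3\geq1$. This $d$ is Hilbert's projective metric. Up to a factor $2$ it is the distance of \cite{Lafforgue} and \cite{Chatterji}.

The relative position of two frames is recorded by a real matrix. Inequality (\ref{unitary}) below comes from the familiar ``unitarity triangle'' of a $3\times3$ unitary matrix.

\begin{lemma}\label{frames}
Let $y=\sum\lambda_iE_i$ and $z=\sum\mu_jF_j$ be in $X_\K$, and put $q_{ij}=\tr(E_i\circ F_j)$. Then $(q_{ij})$ is doubly stochastic, and
\begin{gather}
e^{\rho(y,z)}\leq\sum_{i,j}q_{ij}\frac{\mu_j}{\lambda_i}\leq3e^{\rho(y,z)},\label{trace}\\
(1-q_{11})(1-q_{33})\leq3(q_{13}+q_{31}).\label{unitary}
\end{gather}
\end{lemma}

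\begin{proof}
We may assume that the $E_i$ are the diagonal matrix units, so that $q_{ij}$ is the $i$-th diagonal entry of $F_j$. The element $y^{-1/2}$ of $SL_3(\R)$ sends $y$ to $I$. It sends $z$ to a matrix with trace $\sum q_{ij}\mu_j/\lambda_i$ and largest eigenvalue $e^{\rho(y,z)}$, whence (\ref{trace}).

Each $f=F_j$ is an idempotent of trace $1$, so $f_{ii}=\sum_k|f_{ik}|^2\geq0$. As $\sum F_j=I$, the matrix $(q_{ij})$ is doubly stochastic. The same equations read
$$\sum_{k\neq i}|f_{ik}|^2=\sum_{k\neq i}f_{ii}f_{kk}\qquad(i=1,2,3).$$
Adding the first and the third and subtracting the second gives $|f_{13}|^2=f_{11}f_{33}$. Thus the $(1,3)$ entry of $F_j$ has norm $\sqrt{q_{1j}q_{3j}}$. These three entries have sum zero, so $\sqrt{q_{12}q_{32}}\leq\sqrt{q_{31}}+\sqrt{q_{13}}$. Therefore
$$(q_{12}+q_{13})(q_{31}+q_{32})\leq q_{12}q_{32}+q_{13}+q_{31}\leq3(q_{13}+q_{31}),$$
which is (\ref{unitary}).
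\end{proof}

\begin{prop}\label{corner}
The space $X_\K$ has property $(C)$.
\end{prop}

\begin{proof}
It remains to check $(C_b)$, and we may take $x=I$. Write $y$ and $z$ as in Lemma~\ref{frames}, with non-increasing eigenvalues, the frame of $y$ being chosen independently of $z$. Put $\kappa=(y|z)_I$ and
$$a=\frac{\lambda_2}{\lambda_1},\quad a'=\frac{\mu_2}{\mu_1},\quad a''=1-q_{11},\qquad
b=\frac{\lambda_3}{\lambda_2},\quad b'=\frac{\mu_3}{\mu_2},\quad b''=1-q_{33}.$$
These six numbers lie in $[0,1]$. Since $\kappa\leq[y,I,z]=\log(\mu_1/\lambda_3)-\rho(y,z)$, inequality (\ref{trace}) gives
$$\begin{pmatrix}ab&b&1\end{pmatrix}
\begin{pmatrix}q_{11}&q_{12}&q_{13}\\ q_{21}&q_{22}&q_{23}\\ q_{31}&q_{32}&q_{33}\end{pmatrix}
\begin{pmatrix}1\\ a'\\ a'b'\end{pmatrix}\leq3e^{-\kappa}.$$
The weight of $q_{ij}$ in this sum increases with $i$ and decreases with $j$. Keep only the lower left block $\{i\geq k,\ j\leq l\}$. Its entries add up to at least $1$ when $k=l$, and to $a''$, $b''$, $q_{31}$ when $(k,l)=(2,1),(3,2),(3,1)$. Hence
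$$ab,\quad a'b,\quad a'b',\quad a''b,\quad a'b'',\quad q_{31}$$
are all at most $3e^{-\kappa}$. Exchanging $y$ and $z$, which transposes $(q_{ij})$, gives the same bound for $ab'$, $a''b'$, $ab''$ and $q_{13}$. Then $a''b''\leq18e^{-\kappa}$ by (\ref{unitary}). We have now bounded all nine products, so that
$$\max\{a,a',a''\}\cdot\max\{b,b',b''\}\leq18e^{-\kappa}.$$
As $2+\log18<5$, there are integers $s,t\geq0$ with
$$e^{-s}\geq\max\{a,a',a''\},\qquad e^{-t}\geq\max\{b,b',b''\},\qquad\kappa-5\leq s+t\leq\kappa.$$

Let $(\nu_1,\nu_2,\nu_3)$ be the multiple of $(1,e^{-s},e^{-s-t})$ with product $1$, and set
$$p=\sum\nu_iE_i,\qquad p'=\sum\nu_iF_i.$$
Then $d(I,p)=s+t\geq\kappa-5$. The sequences $\lambda_i/\nu_i$ and $\mu_i/\nu_i$ are non-increasing, so $Ipy$ and $Ip'z$ are $0$-paths by (\ref{flat}). Using (\ref{trace}) together with $q_{21}\leq a''$ and $q_{32}\leq b''$, we get
$$e^{\rho(p,p')}\leq\sum_{i,j}q_{ij}\frac{\nu_j}{\nu_i}\leq3+q_{21}e^s+q_{32}e^t+q_{31}e^{s+t}\leq8.$$
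So $d(p,p')\leq3\log8$ by $(C_a)$, and $Ipz$ is a $13$-path. Finally, $p$ is determined by $y$ and the two integers $s,t\in[0,d(I,y)]$. It therefore takes at most $(1+d(I,y))^2$ values as $z$ varies, and these form $\Lambda(I,y)$.
\end{proof}

\section{How three cuts reduce a triangle.}\label{triangles}

From now on $X=X_1\times\dots\times X_n$ is a product of spaces with property $(C)$. We define $d$ and $(y|z)_x$ on $X$ by summing over the factors, and $\Lambda(x,y)$ as the product of the sets $\Lambda(x_i,y_i)$. The defect of a path is the sum of the defects of its projections. Hence parts 1) and 2) of Lemma~\ref{formal} hold in $X$, and so does $(C_b)$, with a new constant $c$ and the exponent $2n$ in place of $2$. For $\eps\in\{+,-\}^n$ put
$$\sigma_\eps(x,y)=\sum_{\eps_i=+}\sigma(x_i,y_i)+\sum_{\eps_i=-}\sigma(y_i,x_i)\geq0.$$
Part 3) of the lemma becomes
\begin{equation}\label{sum}
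(y|z)_x+(z|x)_y+(x|y)_z=\min_\eps\big\{\sigma_\eps(x,y)+\sigma_\eps(y,z)+\sigma_\eps(z,x)\big\}.
\end{equation}

\begin{defi}
Let $\Gamma$ act on $(X,d)$ by isometries. A {\it $\Gamma$-net} is a free $\Gamma$-set $Z$ with an equivariant map $Z\to X$, such that $X$ lies within bounded distance of the image and, for each $R$, the preimages of the balls of radius $R$ have uniformly bounded cardinality. Functions such as $d$ are pulled back to $Z$. A triple $(x,y,z)$ {\it $\delta$-retracts} on $(x',y',z')$ if $xx'y'y$, $yy'z'z$ and $zz'x'x$ are $\delta$-paths.
\end{defi}

The next statement plays the role of Lafforgue's properties $(H)$ and $(K)$. Cutting the three corners in turn is the usual construction of a quasi-median in a graph, see \cite{CCHO}.

\begin{prop}\label{retract}
Let $Z$ be a $\Gamma$-net. There are constants $\delta,N$ and $\Gamma$-invariant sets $S_\eps\subset Z^2$, for $\eps\in\{+,-\}^n$, such that the following holds in $Z$.

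1) Every triple $\delta$-retracts on a triple $(x',y',z')$ with $(x',y'),(y',z')\in\bigcup_\eps S_\eps$.

2) If $(x,y)$ and $(x,z)$ lie in the same $S_\eps$, then $(x,y,z)$ $\delta$-retracts on a triple of the form $(p,p,p)$.

3) Given $x,y$, at most $N(1+d(x,y))^{2n}$ points $t$ make $xty$ a $\delta$-path.
\end{prop}

\begin{proof}
We write $O(1)$ for a quantity bounded independently of the points and group elements involved, and {\it path} for $O(1)$-path. A subsequence of a path is a path, and a step $uv$ of a path may be replaced by a path from $u$ to $v$. Moving points by $O(1)$ changes all our functions by $O(1)$, so the points $x',y',z'$ below can be taken in $Z$.

By $(C_b)$ and Lemma~\ref{formal}.1), the corner $x$ of a triple $(x,y,z)$ can be {\it cut}: there is a point $x'$ such that $xx'y$ and $xx'z$ are paths and $(y|z)_{x'}=O(1)$. The same two facts show that
$$(y|z)_x=\sup\{d(x,p):\ p\in X,\ xpy\text{ and }xpz\text{ are $c$-paths}\}+O(1),$$
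so that $\Gamma$ preserves Gromov products up to $O(1)$.

\smallskip

1) Cut the corner $x$ of $(x,y,z)$ at $x'$, then the corner $y$ of $(x',y,z)$ at $y'$, then the corner $z$ of $(x',y',z)$ at $z'$. The sequences $xx'y'y$, $yy'z'z$ and $zz'x'x$ are paths. By Lemma~\ref{formal}.2), a later cut increases an earlier Gromov product by at most $O(1)$. So the three Gromov products of $(x',y',z')$ are $O(1)$. By (\ref{sum}) there is a constant $\delta_0$ such that every $\Gamma$-translate $(u,v,w)$ of $(x',y',z')$ satisfies
\begin{equation}\label{core}
\sigma_\eps(u,v)+\sigma_\eps(v,w)+\sigma_\eps(w,u)\leq\delta_0\quad\text{for some }\eps.
\end{equation}
Choose a set $Z_0$ of representatives of the orbits in $Z$. Then 1) holds with
$$S_\eps=\Gamma\cdot\{(u,v)\in Z_0\times Z:\ \sigma_\eps(u,v)\leq\delta_0\}.$$

2) We may assume that $x\in Z_0$. The action being free, $\sigma_\eps(x,y)$ and $\sigma_\eps(x,z)$ are then at most $\delta_0$. Take $x',y',z'$ as in 1). We claim that $yx'z$ is a path, so that $p=x'$ will do. This can be checked in each factor separately. There, reversing $\rho$ if necessary, $\sigma(x,y)$ and $\sigma(x,z)$ are $O(1)$. Since $\sigma$ is non-negative and additive along paths up to $O(1)$, both $\sigma(x',y')$ and $\sigma(x',z')$ are $O(1)$. By (\ref{core}), so is one of $\sigma(y',x')$ and $\sigma(z',x')$. But $\sigma(u,v)+\sigma(v,u)=d(u,v)$, so $x'$ is within $O(1)$ of $y'$ or of $z'$. As $yy'z'z$ is a path, the claim follows.

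\smallskip

3) Fix $\delta$ large enough for 1) and 2), and let $xty$ be a $\delta$-path. By Lemma~\ref{formal}.2), $(y|t)_x\geq(t|t)_x-\delta=d(x,t)-\delta$. Now $(C_b)$ with $z=t$ gives $p\in\Lambda(x,y)$ such that $xpt$ is a $c$-path and $d(x,p)\geq d(x,t)-\delta-c$. Thus $t$ lies within $\delta+2c$ of $\Lambda(x,y)$, and the bound follows from the definition of a $\Gamma$-net.
\end{proof}

\section{How property (RD) follows.}\label{analysis}

\begin{thm}\label{general}
Let $\Gamma$ act by isometries on a finite product of spaces with property $(C)$, endowed with the sum of the distances. If there is a $\Gamma$-net $Z$, then $\Gamma$ has property (RD) for the length $\ell(\gamma)=d(o,\gamma o)$, where $o\in Z$.
\end{thm}

\begin{proof}
Call {\it kernel} a $\Gamma$-invariant function $f:Z^2\to\R_+$ supported on finitely many orbits. Its {\it range} is the maximum of $d$ on its support. Kernels are multiplied as matrices, and we put
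$$f^*(x,y)=f(y,x),\qquad\tau(f)=\sum_{\Gamma\backslash Z}f(x,x),\qquad\|f\|^2=\sum_{\Gamma\backslash Z^2}f(x,y)^2.$$
The action being free, $\tau(fg)=\sum_{\Gamma\backslash Z^2}f(x,y)g(y,x)$. Therefore $\tau(ff^*)=\|f\|^2$ and $\tau(fg)=\tau(gf)\leq\|f\|\|g\|$. Below, $r\geq1$, all kernels have range $O(r)$, and $A\lesssim B$ means $A\leq Cr^DB$ with $C,D$ independent of $r$ and of the kernels.

With $\delta$ as in Proposition~\ref{retract}, define
$$\hat f(x',y')=\Big(\sum_{x,y\,:\ xx'y'y\text{ is a $\delta$-path}}f(x,y)^2\Big)^{1/2}.$$
By part 3) of that proposition, $\hat f$ is a kernel and $\|\hat f\|\lesssim\|f\|$. Its range exceeds that of $f$ by at most $\delta$. Suppose that $\mathcal T\subset Z^3$ is $\Gamma$-invariant, and that every triple with $f(x,y)g(y,z)h(z,x)\neq0$ $\delta$-retracts on an element of $\mathcal T$. Then
\begin{equation}\label{transfer}
\tau(fgh)=\sum_{\Gamma\backslash Z^3}f(x,y)g(y,z)h(z,x)\leq\sum_{\Gamma\backslash\mathcal T}\hat f(x',y')\,\hat g(y',z')\,\hat h(z',x').
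\end{equation}
Indeed, the sum over the triples which $\delta$-retract on a given $(x',y',z')$ is the trace of a product of three matrices. It is at most the product of their Hilbert--Schmidt norms, which are $\hat f(x',y')$, $\hat g(y',z')$ and $\hat h(z',x')$.

\smallskip

{\it Kernels supported in one $S_\eps$.} Let $f$ be such a kernel and $h=f^*f$. By part 2) of Proposition~\ref{retract}, we may apply (\ref{transfer}) to $f,h,f^*$ with $\mathcal T$ the diagonal:
$$\|h\|^2=\tau(fhf^*)\leq\sum_{\Gamma\backslash Z}\hat f(p,p)^2\,\hat h(p,p)\leq\|\hat f\|^2\|\hat h\|\lesssim\|f\|^2\|h\|.$$
So $\|ff^*\|=\|f^*f\|\lesssim\|f\|^2$, the equality coming from the trace property. If $g$ is supported in some $S_\eta$, it follows that
\begin{equation}\label{singular}
\|fg\|^2=\tau(f^*fgg^*)\leq\|f^*f\|\,\|gg^*\|\lesssim\|f\|^2\|g\|^2.
\end{equation}

{\it Arbitrary kernels.} Given $f$ and $g$, put $h=(fg)^*$, and let $\hat f_\eps$, $\hat g_\eta$ be the restrictions of $\hat f$, $\hat g$ to $S_\eps$, $S_\eta$. By part 1) of Proposition~\ref{retract}, (\ref{transfer}) and (\ref{singular}),
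$$\|fg\|^2=\tau(fgh)\leq\sum_{\eps,\eta}\tau(\hat f_\eps\hat g_\eta\hat h)\leq\sum_{\eps,\eta}\|\hat f_\eps\hat g_\eta\|\,\|\hat h\|\lesssim\|f\|\,\|g\|\,\|fg\|.$$
Hence $\|fg\|\lesssim\|f\|\|g\|$.

\smallskip

{\it The operator norm.} A non-negative $f\in{\bf C}\Gamma$ defines the kernel $(\gamma o,\mu o)\mapsto f(\gamma^{-1}\mu)$, extended by zero. Its norm is $\|f\|_2$, and the product of such kernels is convolution. Taking absolute values, we obtain $C,D$ such that
$$\|f*g\|_2\leq Cr^D\|f\|_2\|g\|_2$$
for all $r\geq1$ and all $f,g\in{\bf C}\Gamma$ supported in $\{\ell\leq r\}$. We conclude by the standard device of taking powers. Let $f^*(\gamma)=\overline{f(\gamma^{-1})}$, $h_0=f^**f$ and $h_k=h_{k-1}*h_{k-1}$. Then $\|h_k\|_2\leq C(2^kr)^D\|h_{k-1}\|_2^2$. The canonical trace of the reduced $C^*$-algebra is faithful, so the spectral measure of $h_0$ for this trace has full support, and $\|h_k\|_2^{1/2^k}$ tends to $\|h_0\|_*$. Therefore
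$$\|f\|_*^2=\|h_0\|_*\leq\|h_0\|_2\prod_{k\geq1}\big(C(2^kr)^D\big)^{1/2^k}=C(4r)^D\|h_0\|_2\leq C^2(2r)^{2D}\|f\|_2^2,$$
which is property (RD).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $G_i$ acts properly, transitively and by isometries on a rank one symmetric space or on some $X_\K$. These spaces have property $(C)$ by Example~\ref{hyp} and Proposition~\ref{corner}. For a cocompact lattice $\Gamma$, an orbit map into their product makes $Z=\Gamma$ a $\Gamma$-net, so Theorem~\ref{general} applies. Since $\ell$ is at most a multiple of any word length, (RD) also holds for word lengths.
\end{proof}

\begin{rem}
The last theorem of \cite{Chatterji} concerns a group $\Gamma$ acting by isometries on a product of geodesic hyperbolic spaces, buildings of $SL_3$ and spaces $X_\K$, with stabilizers of bounded order on an invariant uniform net. It is understood there that balls of a given radius contain boundedly many points of the net. One copy of $\Gamma$ for each orbit of the net then forms a $\Gamma$-net. By Example~\ref{hyp} and Propositions~\ref{building} and~\ref{corner}, that statement is also a case of Theorem~\ref{general}.
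\end{rem}

\end{document}
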